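\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Willmore submanifolds of finite total curvature]{Complete Willmore submanifolds of finite total curvature in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Willmore submanifold $M^n$ of $\R^N$ is a critical point of $\int|H|^2$. We determine the dimensions $n\geq2$ in which every complete Willmore submanifold of finite total curvature is minimal. This is true for $n=3$, in any codimension, and false in all other dimensions. For $n\geq4$ we construct embedded counterexamples with two ends, and we show that for $n\geq3$ the only examples with one end are planes. For the energy $\int|A|^2$, we prove that complete embedded critical hypersurfaces of finite total curvature are flat in every dimension $n\geq3$. This gives a curvature estimate with no smallness assumption.
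\end{abstract}

\maketitle

\section{Introduction}

Since the work of Willmore \cite{W}, the integral of the squared mean curvature has been a basic functional in the theory of surfaces. Its complete critical points of finite total curvature have a special role. They appear as blow-up limits of the Willmore flow in the work of Kuwert and Sch\"atzle \cite{KS1,KS2}, and as bubbles in the energy identity of Bernard and Rivi\`ere \cite{BR2}. Minimal surfaces of finite total curvature are examples, and conformal invariance produces many others (see Bryant \cite{Br}). For instance, inverting the Clifford torus at one of its points gives a complete embedded Willmore surface in $\R^3$ which has one end and finite total curvature and is not minimal.

Rigidity theorems for surfaces therefore need a further assumption. Kuwert and Sch\"atzle \cite{KS1} proved that a properly immersed Willmore surface whose tracefree curvature is small in $L^2$ is a plane or a sphere, under a mild growth condition. Chen and Lamm \cite{CL} proved that an entire Willmore graph in $\R^3$ of finite total curvature is a plane. Luo and Sun \cite{LS} weakened the assumption to finite Willmore energy, and the recent preprint \cite{P} removes it.

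Now let $f:M^n\to\R^N$ be a smooth immersion of a connected manifold of any dimension. Denote by $A$ its second fundamental form, by $H=\operatorname{trace}A$ its mean curvature vector, and put $A^0=A-\frac1nHg$. We consider the energies
\begin{equation}\label{energies}
\W_0(f)=\frac12\int_M|H|^2\,d\mu,\qquad \W_1(f)=\frac12\int_M|A|^2\,d\mu,
\end{equation}
and their critical points under compactly supported variations. We call $f$ \emph{Willmore} if it is critical for $\W_0$. The two energies have the same critical points when $n=2$. When $n\geq3$ they do not, and neither is scale invariant. Fu, Hong and Tian \cite{FHT} derived the Euler--Lagrange equation of $\W_1$ for hypersurfaces and studied its gradient flow when the \emph{total curvature} $\int|A|^n\,d\mu$ is locally small.

For $n\geq3$, scaling shows that there are no closed Willmore submanifolds in $\R^N$. The obvious complete ones of finite total curvature are the minimal ones, whose structure is known from Anderson \cite{A} and Schoen \cite{S}. This leads to the following question, which we have not found treated in the literature:
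\begin{quote}
\emph{Is every complete Willmore submanifold of dimension $n\geq3$ with finite total curvature minimal?}
\end{quote}
We answer it in all dimensions. For the positive results it is enough to assume
\begin{equation}\label{FTC}
\int_M|A^0|^n\,d\mu<\infty .
\end{equation}
No smallness, properness or volume growth is required.

\begin{theorem}\label{T1}
Let $f:M^n\to\R^N$, $n\geq3$, be a complete Willmore immersion satisfying \eqref{FTC}.
\begin{enumerate}
\item If $n=3$, then $f$ is minimal.
\item If $M$ has one end, then $f(M)$ is an $n$-plane.
\end{enumerate}
\end{theorem}

Part (2) applies to entire graphs, and so extends the theorem of Chen and Lamm to every dimension and codimension. Both parts fail for $n=2$, by the example above.

The proof uses the conservation law associated with translations. It attaches to each end of $M$ a vector, which we call its residue. For surfaces, this law is due to Rivi\`ere \cite{R} (see also Bernard \cite{B}), and residues govern the removability of point singularities \cite{KS2,BR1}. We show that $|A|=O(|f|^{2-n})$ on every end, and that almost one more power is gained if the residue is zero. This gain justifies the scaling argument on a noncompact manifold. The residues add up to zero, which settles the case of one end. In dimension three they are scale invariant, and \eqref{FTC} forces each of them to vanish.

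For $n\geq4$, the residues need not vanish.

\begin{theorem}\label{T2}
For every $n\geq4$ there is a complete, properly embedded Willmore hypersurface in $\R^{n+1}$, diffeomorphic to $\R\times S^{n-1}$, such that
\[
H\neq0\ \text{everywhere},\qquad \int_M|A|^n\,d\mu<\infty .
\]
For $n\geq5$ it also satisfies $\int_M|A|^2\,d\mu<\infty$.
\end{theorem}

These hypersurfaces are rotationally symmetric. We find them by shooting between the initial data of the catenoid and those of the cylinder.

The energy $\W_1$ has no such critical points.

\begin{theorem}\label{T3}
Let $f:M^n\to\R^N$, $n\geq3$, be a complete critical point of $\W_1$ satisfying \eqref{FTC}. Then $f(M)$ is an $n$-plane in each of the following cases:
\begin{enumerate}
\item $n=3$;
\item $M$ has one end;
\item $N=n+1$ and $f$ has no transverse self-intersection, for instance if $f$ is an embedding.
\end{enumerate}
\end{theorem}

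Consequently, bubbling does not occur in cases (1) and (3).

\begin{corollary}\label{C1}
Let $f:M^n\to\R^N$ be critical for $\W_1$. Assume either that $n=3$, or that $n\geq3$ and $f$ is an embedded hypersurface. If a geodesic ball $B_r(p)$ is relatively compact in $M$ and $\int_{B_r(p)}|A^0|^n\,d\mu\leq\Lambda$, then
\[
|A|(p)\leq C(n,N,\Lambda)\,r^{-1}.
\]
\end{corollary}

\begin{remark}
Rescaled catenoids show that Corollary \ref{C1} fails for $n=2$, and that it fails for $\W_0$ in every dimension $n\geq2$. We do not know whether Theorem \ref{T3} holds for all immersions when $n\geq4$.
\end{remark}

Section 2 contains the conservation law and the local estimates. In Section 3 we describe the ends and prove the decay estimates. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5. Section 6 contains the proofs of Theorem \ref{T3} and Corollary \ref{C1}.

\section{Basic results on the Willmore equation}

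We treat the energies $\W_\theta$, $\theta\in\{0,1\}$, together, and assume from now on that $n\geq3$. Indices refer to a local orthonormal frame, and repeated indices are summed. The connection $\nabla$ acts componentwise on $\R^N$-valued tensors, and $\nabla^\perp$ is the normal connection. Thus $f_i=\nabla_if$, $A_{ij}=\nabla_i\nabla_jf$ and $H=\Delta f$. Put
\[
S_{ij}=(1-\theta)H\delta_{ij}+\theta A_{ij},\qquad Q_{ij}=\langle S_{ik},A_{jk}\rangle,\qquad e=\tfrac12Q_{ii}.
\]
The tensor $Q$ is symmetric, and $\W_\theta(f)=\int_Me\,d\mu$. Define
\begin{equation}\label{J}
J_i=\nabla_i^\perp H+(Q_{ij}-e\delta_{ij})f_j .
\end{equation}

\begin{lemma}\label{Lvar}
The first variation of $\W_\theta$ in the direction $X\in C_c^\infty(M,\R^N)$ is
\begin{equation}\label{var}
\delta\W_\theta(X)=\int_M\Big(\langle S_{ij},\nabla_i\nabla_jX\rangle+(e\delta_{ij}-2Q_{ij})\langle\nabla_iX,f_j\rangle\Big)d\mu .
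\end{equation}
The immersion $f$ is critical if and only if $\dv J=0$, or equivalently
\begin{equation}\label{EL}
\Delta^\perp H+Q_{ij}A_{ij}-eH=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\delta g_{ij}=\langle\nabla_iX,f_j\rangle+\langle\nabla_jX,f_i\rangle$, $\delta(d\mu)=\langle\nabla_iX,f_i\rangle d\mu$ and $(\delta A_{ij})^\perp=(\nabla_i\nabla_jX)^\perp$. Since $\delta e=\langle S_{ij},\delta A_{ij}\rangle-Q_{ij}\,\delta g_{ij}$, we obtain \eqref{var}.

By the Codazzi and Weingarten equations, $\nabla_jS_{ij}=\nabla_i^\perp H-Q_{ij}f_j$. Integration by parts in \eqref{var} gives
\[
\delta\W_\theta(X)=-\int_M\langle J_i,\nabla_iX\rangle\,d\mu=\int_M\langle\dv J,X\rangle\,d\mu .
\]
The vector $\dv J$ is normal, because $\W_\theta$ is invariant under reparametrization. Its normal part is the left side of \eqref{EL}.
\end{proof}

It will matter that the next estimate is linear in $\sup|A|$.

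\begin{lemma}\label{Lint}
Let $f$ be critical for $\W_\theta$, and let $B_r(p)$ be a relatively compact geodesic ball with $\delta:=r\sup_{B_r(p)}|A|\leq1$. Then for every $k\geq0$,
\[
|(\nabla^\perp)^kA|(p)\leq C(k,n,N)\,\delta\,r^{-k-1}.
\]
\end{lemma}

\begin{proof}
Equation \eqref{EL} is preserved by dilations, so let $r=1$. A neighborhood of $p$ is the graph of a function $u$ over a ball of fixed radius in the tangent plane at $p$, with $\|u\|_{C^2}\leq C\delta$. Write $H=(H',H'')\in\R^n\times\R^{N-n}$. Since $\nabla H-J$ is quadratic in $A$ and $\dv J=0$, we have in these coordinates
\begin{equation}\label{graph}
\partial_i\big(\sqrt{\det g}\,g^{ij}\partial_jH\big)=\partial_iG^i,\qquad g^{ij}\partial_i\partial_ju=H''-Du\cdot H',
\end{equation}
where $G^i$ is a quadratic form in $D^2u$ with coefficients smooth in $Du$.

The functions $g^{ij}$ are uniformly Lipschitz, and $|H|+|G|\leq C\delta$. The interior $L^p$ estimate for the first equation gives $\|H\|_{C^{0,1/2}}\leq C\delta$ on a smaller ball. The Schauder estimate for the second then gives $\|u\|_{C^{2,1/2}}\leq C\delta$ (see \cite{GT}). Applying the Schauder estimates to the two equations in turn, we obtain $\|H\|_{C^{k,1/2}}+\|u\|_{C^{k+2,1/2}}\leq C_k\delta$ for all $k$.
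\end{proof}

\begin{lemma}\label{Leps}
For every $\delta\in(0,1)$ there is $\varepsilon=\varepsilon(n,N,\delta)>0$ with the following property. If $f$ is critical for $\W_\theta$, $B_r(p)$ is relatively compact, and $\int_{B_r(p)}|A^0|^n\,d\mu\leq\varepsilon$, then $r|A|(p)\leq\delta$.
\end{lemma}

\begin{proof}
We use the point selection of Choi and Schoen \cite{CS}. Suppose that there is a sequence of counterexamples with $\varepsilon\to0$. For each of them, let $q$ maximize $(r-d(p,\cdot))|A|$ on $B_r(p)$, and rescale so that $|A|(q)=1$. Then $|A|\leq2$ on $B_{\delta/2}(q)$, and the integral of $|A^0|^n$ over this ball tends to zero.

By Lemma \ref{Lint}, a subsequence of the local graphs at $q$ converges smoothly to a solution of \eqref{EL} with $A^0=0$ and $|A|(q)=1$. On the limit, the Codazzi equation gives $\nabla^\perp H=0$, and $Q_{ij}=\frac{2e}n\delta_{ij}$. Hence \eqref{EL} becomes $(\frac2n-1)eH=0$. As $n\neq2$, this implies $H=0$, and so $A=0$, a contradiction.
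\end{proof}

\section{Two decay estimates on the ends}

In this section $f$ is complete, critical for $\W_\theta$, and satisfies \eqref{FTC}. Fix $o\in M$ and translate so that $f(o)=0$. Put $d=d(o,\cdot)$ and $\rho=|f|\leq d$. Lemmas \ref{Leps} and \ref{Lint}, applied on the balls $B_{d(p)/2}(p)$, give
\begin{equation}\label{little}
|A|=o(d^{-1}),\qquad |\nabla^\perp A|=o(d^{-2})\qquad\text{as }d\to\infty .
\end{equation}
The following consequence of \eqref{little} is well known (compare \cite{A,BJM}). We include the argument.

\begin{lemma}\label{Lends}
The immersion $f$ is proper, and $\rho/d\to1$ and $|\nabla\rho|\to1$ at infinity. For large $R_0$, the set $\{\rho\geq R_0\}$ has finitely many components $E$, the ends of $M$. For each end, the level sets $\Sigma_R=E\cap\{\rho=R\}$ are spheres of intrinsic diameter $O(R)$. Every sequence $R_j\to\infty$ has a subsequence along which $R_j^{-1}f|_E$ converges to an $n$-plane $P$ through the origin, smoothly and with multiplicity one away from the origin.
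\end{lemma}

\begin{proof}
Along a minimizing geodesic $\gamma$ from $o$ with unit speed,
\[
\frac{d}{ds}\langle f,df(\gamma')\rangle=1+\langle f,A(\gamma',\gamma')\rangle=1+o(1)\qquad\text{as }s\to\infty,
\]
uniformly in $\gamma$. Thus $(1+o(1))d\leq\rho|\nabla\rho|\leq\rho\leq d$, which proves the first assertion. Choose $R_0$ so that $|\nabla\rho|\geq\frac12$ on $\{\rho\geq R_0\}$. The flow of $\nabla\rho/|\nabla\rho|^2$ identifies this set with $\{\rho=R_0\}\times[R_0,\infty)$. So there are finitely many ends, and each $\Sigma_R$ is closed and connected.

On $T\Sigma_R$ we have $\nabla^2\rho=(g+\langle A,f\rangle)/R$. By \eqref{little} and the Gauss equation, the sectional curvatures of $R^{-1}\Sigma_R$ tend to $1$. Myers' theorem gives the diameter bound.

For fixed $L>1$, the annuli $E\cap\{R_j/L\leq\rho\leq LR_j\}$, rescaled by $R_j^{-1}$, therefore have bounded intrinsic diameter. Their second fundamental forms tend to zero. Along a diagonal subsequence, their tangent planes converge uniformly to a single plane $P$. Since $|\nabla\rho|\to1$, the rescaled annuli also approach $P$.

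Let $\pi$ be the orthogonal projection onto $P$. On each level set of $\rho$ in the annulus, $\pi f/|\pi f|$ is a local diffeomorphism to $S^{n-1}$. It is a diffeomorphism, because $S^{n-1}$ is simply connected. Hence the annulus is a single graph over a domain of $P$. The convergence is smooth by Lemma \ref{Lint}.
\end{proof}

We define the \emph{residue} of an end $E$ by
\[
\res(E)=\int_{\Sigma_R}J\Big(\frac{\nabla\rho}{|\nabla\rho|}\Big)\in\R^N .
\]
Since $\dv J=0$, it does not depend on $R$, and
\begin{equation}\label{sum}
\sum_E\res(E)=0 .
\end{equation}
Replacing $f$ by $R^{-1}f$ multiplies the residue by $R^{3-n}$.

Let $\Gamma$ be the radial fundamental solution of $\Delta^2$ on $\R^n$. It is a multiple of $|x|^{4-n}$ for $n\neq4$ and of $\log|x|$ for $n=4$. The flux of $D\Delta\Gamma$ through the unit sphere is $1$.

\begin{lemma}\label{Llin}
Let $u$ be a biharmonic function on $\R^n\setminus\{0\}$ with
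\begin{equation}\label{two}
|D^2u|\leq C\max\{|x|^{-\sigma},|x|^{-1/2}\},
\end{equation}
where $1\leq\sigma<n-1$. Then $D^2u=b\,D^2\Gamma$ for a constant $b$.
\end{lemma}

\begin{proof}
Expand $u$ in spherical harmonics. The component of degree $l$ is a weighted average of rotations of $u$, so it satisfies \eqref{two} with a constant depending on $l$. It is a sum of spherical harmonics multiplied by
\[
|x|^l,\qquad |x|^{l+2},\qquad |x|^{2-n-l},\qquad |x|^{4-n-l},
\]
where the last function is replaced by $\log|x|$ if $(n,l)=(4,0)$. The Hessians of these terms are homogeneous of degrees $l-2$, $l$, $-n-l$ and $2-n-l$, and the nonzero ones have distinct degrees. By \eqref{two}, only degrees in $[-\sigma,-\frac12]$ can occur. This leaves the first term with $l\leq1$, which is affine, and the last term with $l=0$.
\end{proof}

We can now prove the two decay estimates.

\begin{lemma}\label{Ldecay}
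On every end $E$,
\begin{equation}\label{decay1}
|A|\leq C\rho^{2-n}.
\end{equation}
If $\res(E)=0$, then for every $\sigma<n-1$ we have on $E$
\begin{equation}\label{decay2}
|A|\leq C_\sigma\rho^{-\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\sigma\in[n-2,n-1)$, and take $\sigma=n-2$ if $\res(E)\neq0$. Put $w(R)=\max_{\Sigma_R}|A|$, and suppose that $R^\sigma w(R)$ is unbounded. For $j\geq1$ let
\[
\phi_j(R)=\min\{R^\sigma,\ j^{\sigma-1/2}R^{1/2}\}.
\]
By \eqref{little}, $\phi_jw$ tends to zero at infinity, so it attains its maximum on $[R_0,\infty)$ at some $R_j$. Since $\phi_j(R)$ increases to $R^\sigma$, these maxima tend to infinity. Hence
\begin{equation}\label{large}
R_j\to\infty,\qquad R_j^\sigma w(R_j)\to\infty .
\end{equation}
Moreover $\phi_j(tR)\geq\min\{t^\sigma,t^{1/2}\}\phi_j(R)$, and therefore
\begin{equation}\label{control}
w(tR_j)\leq\max\{t^{-\sigma},t^{-1/2}\}\,w(R_j)\qquad\text{for }tR_j\geq R_0 .
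\end{equation}

Let $A^{(j)}$ be the second fundamental form of $R_j^{-1}f|_E$, and put $\delta_j=R_jw(R_j)$. Then $\delta_j\to0$ by \eqref{little}. Pass to a subsequence with limit plane $P$ as in Lemma \ref{Lends}. By \eqref{control} and Lemma \ref{Lint}, the tensors $A^{(j)}/\delta_j$ and all their derivatives are locally bounded away from the origin. A further subsequence converges smoothly to a $P^\perp$-valued symmetric tensor $B$ on $P\setminus\{0\}$ with
\[
|B|\leq\max\{|x|^{-\sigma},|x|^{-1/2}\},\qquad \max_{|x|=1}|B|=1 .
\]

The Codazzi equation passes to the limit and $P\setminus\{0\}$ is simply connected, so $B=D^2u$ for a $P^\perp$-valued function $u$. Divide \eqref{EL} by $\delta_j$. The cubic terms tend to zero, and we obtain $\Delta^2u=0$. Lemma \ref{Llin} gives $B=b\,D^2\Gamma$ with $b\in P^\perp$, and $b\neq0$ because $B\neq0$.

In the same way, the currents \eqref{J} of $R_j^{-1}f$, divided by $\delta_j$, converge to $D\Delta u$. Taking the flux through the unit sphere, we find
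\[
\frac{\res(E)}{R_j^{n-2}w(R_j)}=\frac{R_j^{3-n}\res(E)}{\delta_j}\longrightarrow b .
\]
The left side is zero if $\res(E)=0$. It tends to zero by \eqref{large} if $\sigma=n-2$. In either case $b=0$, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Fix a smooth function $\psi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $R\geq R_0$ put $\chi=\psi(\rho/R)$. This function has compact support by Lemma \ref{Lends}. Its derivatives $\chi_i=\nabla_i\chi$ and $\chi_{ij}=\nabla_i\nabla_j\chi$ are supported in $\Omega_R=\{R\leq\rho\leq2R\}$, and
\begin{equation}\label{cut}
|\nabla\chi|\leq CR^{-1},\qquad|\nabla^2\chi|\leq CR^{-2},\qquad\mu(\Omega_R)\leq CR^n .
\end{equation}

\begin{lemma}\label{Lscale}
Let $f$ be as in Section 3. If every end has zero residue, then $e\equiv0$.
\end{lemma}

\begin{proof}
For $X=\chi f$ we have
\[
\nabla_iX=\chi f_i+\chi_if,\qquad(\nabla_i\nabla_jX)^\perp=\chi A_{ij}+\chi_{ij}f^\perp .
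\]
Inserting this in \eqref{var} gives
\begin{equation}\label{poh}
(n-2)\int_M\chi e\,d\mu=-\int_{\Omega_R}\Big(\chi_{ij}\langle S_{ij},f^\perp\rangle+(e\delta_{ij}-2Q_{ij})\chi_i\langle f,f_j\rangle\Big)d\mu .
\end{equation}
We use \eqref{decay2} with $\sigma=n-\frac54$. Since $\nabla^\perp f^\perp=-A(\cdot,f^\top)$, integration along the gradient lines of $\rho$ yields $|f^\perp|\leq C(1+\rho^{2-\sigma})$ on the ends. By \eqref{cut}, the right side of \eqref{poh} is bounded by
\[
C\big(R^{n-2-\sigma}+R^{n-2\sigma}\big)=C\big(R^{-3/4}+R^{5/2-n}\big).
\]
This tends to zero as $R\to\infty$, and $e\geq0$. Hence $e\equiv0$.
\end{proof}

\begin{lemma}\label{Lzero}
Let $f$ be as in Section 3. If $n=3$, or if $M$ has one end, then every end has zero residue.
\end{lemma}

\begin{proof}
For one end this is \eqref{sum}. In general, \eqref{little} gives $|J|=o(\rho^{-2})$, while $\Sigma_R$ has area $O(R^{n-1})$. Thus $|\res(E)|=o(R^{n-3})$ as $R\to\infty$, so $\res(E)=0$ when $n=3$.
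\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\theta=0$. In both cases, Lemmas \ref{Lzero} and \ref{Lscale} give $H\equiv0$. This proves (1).

If $M$ has one end, Lemma \ref{Lends} and the coarea formula show that $R^{-n}\mu(\{\rho\leq R\})$ tends to the volume of the unit ball in $\R^n$. So the proper minimal immersion $f$ has density one at infinity. By the monotonicity formula it is a cone with vertex at the smooth point $f(o)$, and hence a plane.
\end{proof}

\begin{remark}
For $\theta=0$ the current $J$ vanishes on a minimal submanifold. So in every dimension $n\geq3$, a complete Willmore immersion satisfying \eqref{FTC} is minimal if and only if all its residues vanish.
\end{remark}

\section{Rotational hypersurfaces and proof of Theorem \ref{T2}}

Let $m=n-1\geq3$, and consider
\[
f(s,\omega)=(r(s)\omega,z(s)),\qquad\omega\in S^m,\qquad r'=\cos\varphi,\quad z'=\sin\varphi .
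\]
With respect to the normal $\nu=(-\omega\sin\varphi,\cos\varphi)$, the principal curvatures are $\kappa=\varphi'$ and $\lambda=r^{-1}\sin\varphi$, the latter with multiplicity $m$. In this section $H=\kappa+m\lambda$ is the scalar mean curvature. We have
\begin{equation}\label{cod}
\lambda'=\frac{\cos\varphi}{r}(\kappa-\lambda),\qquad(r^m\sin\varphi)'=r^mH\cos\varphi .
\end{equation}
Equation \eqref{EL} with $\theta=0$ becomes
\begin{equation}\label{ode}
H''+\frac{m\cos\varphi}{r}H'+\Big(\kappa^2+m\lambda^2-\frac12H^2\Big)H=0 .
\end{equation}

Together with $\varphi'=H-m\lambda$ and the equations for $r$ and $z$, this is a smooth system of ordinary differential equations on $\{r>0\}$. For $\tau\in[0,m]$ we solve it with
\[
r(0)=1,\quad z(0)=0,\quad\varphi(0)=\frac\pi2,\quad H(0)=\tau,\quad H'(0)=0 .
\]
By uniqueness, $r$ and $H$ are even in $s$ and $z$ is odd. For $\tau=0$ the solution is the catenoid.

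\begin{lemma}\label{Lode}
Each of these solutions satisfies
\begin{equation}\label{first}
r^m\Big(H'\cos\varphi+H\big(\kappa-\tfrac12H\big)\sin\varphi\Big)=-c,\qquad c=\tau\big(m-\tfrac12\tau\big).
\end{equation}
Moreover, $\kappa''>0$ at any point where $\kappa=\kappa'=0$ and $\lambda>0$.
\end{lemma}

\begin{proof}
By \eqref{cod} and $\kappa'-H'=-m\lambda'$, the derivative of the left side of \eqref{first} is $r^m\cos\varphi$ times the left side of \eqref{ode}. The constant is found at $s=0$.

At a point where $\kappa=\kappa'=0$, we get from \eqref{cod} that $\lambda'=-\lambda r^{-1}\cos\varphi$ and $\lambda''=2\lambda r^{-2}\cos^2\varphi$. Also $H=m\lambda$ and $H'=m\lambda'$ there. Then \eqref{ode} gives
\[
\kappa''=H''-m\lambda''=m(m-2)\lambda\Big(\frac{\cos^2\varphi}{r^2}+\frac m2\lambda^2\Big),
\]
which is positive because $m\geq3$.
\end{proof}

\begin{lemma}\label{Lshoot}
For some $\tau\in(0,m)$, the solution exists for all $s$ and satisfies
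\[
H>0>\kappa,\qquad 0<\varphi<\frac\pi2\qquad\text{on }(0,\infty).
\]
\end{lemma}

\begin{proof}
Let $\tau\in(0,m)$. Then $H>0>\kappa$ at $s=0$. Let $[0,\ell)$ be the maximal interval on which the solution exists and these inequalities hold.

On this interval $\varphi$ decreases from $\pi/2$. As long as $\varphi>0$, we have $1\leq r\leq1+s$, and $r^m\sin\varphi\geq1$ by \eqref{cod}. So $\varphi$ stays away from zero on bounded subintervals. Also $H$ and $|\kappa|$ are less than $m\lambda\leq m$, and \eqref{ode} is linear in $H'$. Hence, if $\ell<\infty$, the solution extends beyond $\ell$ and $0<\varphi(\ell)<\pi/2$. Exactly one of $H$ and $\kappa$ then vanishes at $\ell$, since $H-\kappa=m\lambda>0$. Define the disjoint subsets of $(0,m)$
\[
I_H=\{\tau:\ell<\infty,\ H(\ell)=0\},\qquad I_\kappa=\{\tau:\ell<\infty,\ \kappa(\ell)=0\}.
\]

If $\tau\in I_H$, then $H'(\ell)<0$ by \eqref{first}, because $c>0$. If $\tau\in I_\kappa$, then $\kappa'(\ell)\geq0$. Equality is impossible, since Lemma \ref{Lode} would then make $\kappa$ positive just before $\ell$. The zero at $\ell$ is thus simple in both cases, so $I_H$ and $I_\kappa$ are open.

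For $\tau=m$ we have $\kappa(0)=\kappa'(0)=0$. By Lemma \ref{Lode} there is a small $s_1>0$ such that $\kappa(s_1)>0$ and $H>0$ on $[0,s_1]$. These inequalities persist for $\tau<m$ close to $m$, and such $\tau$ belong to $I_\kappa$.

At $\tau=0$ we have $H=0$, $r^m\sin\varphi=1$ and $\kappa=-m\lambda<0$. By \eqref{ode}, the function $v=\partial_\tau H|_{\tau=0}$ solves the Jacobi equation $\Delta v+|A|^2v=0$ on the catenoid, with $v(0)=1$ and $v'(0)=0$. It is therefore the Jacobi field of dilations,
\[
v=-\langle f,\nu\rangle=r^{1-m}-z\cos\varphi .
\]
As $s\to\infty$, the first term tends to zero, $\cos\varphi\to1$, and $z$ is positive and increasing. So $v(s_2)<0$ for some $s_2>0$. For small $\tau>0$ it follows that $H(s_2)<0$ while $\kappa<0$ on $[0,s_2]$. Such $\tau$ belong to $I_H$.

Since $(0,m)$ is connected, it contains a value $\tau$ outside $I_H\cup I_\kappa$. For this value, $\ell=\infty$.
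\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take the solution of Lemma \ref{Lshoot}. By symmetry, $H>0$ and $z'>0$ on $\R$. For $s\geq1$ we have $r'\geq\cos\varphi(1)>0$, so $r\to\infty$ as $|s|\to\infty$. The hypersurface is therefore complete and properly embedded.

Use $r$ as a parameter on $s\geq1$. Since $H>0>\kappa$, equation \eqref{first} gives
\[
\cos^2\varphi\,\frac{dH}{dr}\geq-c\,r^{-m}.
\]
Also $0<H<m/r$, so $H\to0$. Integrating from $r$ to infinity, we obtain $H\leq Cr^{1-m}$. By \eqref{cod},
\[
\frac{d}{dr}(r^m\sin\varphi)=r^mH\leq Cr,
\]
and hence $\lambda\leq Cr^{1-m}$. Since $|\kappa|<m\lambda$, we conclude that $|A|\leq Cr^{2-n}$.

On $|s|\geq1$ the volume element is comparable to $r^{n-1}dr\,d\omega$. Thus $|A|\in L^p$ whenever $p>n/(n-2)$. This includes $p=n$ for $n\geq4$, and $p=2$ for $n\geq5$.
\end{proof}

\section{The energy $\W_1$ and proof of Theorem \ref{T3}}

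Let $\theta=1$, so that $e=\frac12|A|^2$ and $Q\geq0$. Cases (1) and (2) of Theorem \ref{T3} follow from Lemmas \ref{Lzero} and \ref{Lscale}. It remains to treat case (3) with $n\geq4$. Here we dilate only in the directions parallel to the ends.

Each end $E$ is simply connected, so it has a unit normal $\nu$. Integrating \eqref{decay1} along the gradient lines of $\rho$ and along $\Sigma_R$, we find a unit vector $a_E$ with $|\nu-a_E|\leq C\rho^{3-n}$. By Lemma \ref{Lends}, two ends with different limit hyperplanes $a_E^\perp$ would meet transversally. After choosing the sign of $\nu$ on each end, all the vectors $a_E$ therefore equal one vector $a$.

Put $z=\langle f,a\rangle$ and $y=f-za$. On the ends,
\begin{equation}\label{tilt}
|\nabla z|\leq C\rho^{3-n},\qquad|\langle y,\nu\rangle|=|\langle y,\nu-a\rangle|\leq C\rho^{4-n}.
\end{equation}

\begin{lemma}\label{Lhor}
Let $\chi$ be the cut-off function of Section 4, and put $h_{ij}=\langle A_{ij},\nu\rangle$ on the ends. Then
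\begin{equation}\label{hor}
\int_M\chi\Big(\frac12\big(n-4+|\nabla z|^2\big)|A|^2+2Q(\nabla z,\nabla z)\Big)d\mu+I_R=0,
\end{equation}
where
\[
I_R=\int_{\Omega_R}\Big(-2\langle\nu,a\rangle h_{ij}\chi_iz_j+\langle y,\nu\rangle h_{ij}\chi_{ij}+(e\delta_{ij}-2Q_{ij})\chi_i\langle y,f_j\rangle\Big)d\mu .
\]
\end{lemma}

\begin{proof}
Take $X=\chi y$ in \eqref{var}, and use
\[
\nabla_iy=f_i-z_ia,\qquad\nabla_i\nabla_jy=A_{ij}-\langle A_{ij},a\rangle a .
\]
The terms containing derivatives of $\chi$ give $I_R$. In codimension one, $\langle A_{ij},\nabla_i\nabla_jy\rangle=|A|^2|\nabla z|^2$. So the coefficient of $\chi$ is
\[
|A|^2|\nabla z|^2+\big(\tfrac12|A|^2\delta_{ij}-2Q_{ij}\big)(\delta_{ij}-z_iz_j),
\]
which is the expression in \eqref{hor}.
\end{proof}

\subsection{The case $n\geq5$}
By \eqref{decay1}, \eqref{cut} and \eqref{tilt}, we have $|I_R|\leq CR^{4-n}$. Letting $R\to\infty$ in \eqref{hor} gives $A\equiv0$.

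\subsection{The case $n=4$}
Now these estimates only show that $I_R$ is bounded, so we compute its limit. On each end use the coordinate $x=y/R\in a^\perp$. By \eqref{decay1}, $|R^2h|\leq C|x|^{-2}$. As in the proof of Lemma \ref{Ldecay}, along a sequence $R\to\infty$ the tensors $R^2h$ converge smoothly on $a^\perp\setminus\{0\}$ to the Hessian of a biharmonic function. Lemma \ref{Llin} with $\sigma=2$ gives
\[
R^2h\to D^2u,\qquad u=b_E\log|x|,
\]
for some $b_E\in\R$.

The fields $R(\nu-a)$ are bounded by $C|x|^{-1}$, and their derivatives in $x$ converge to $-D^2u$. Hence $R(\nu-a)\to-Du$. It follows that
\[
R\nabla z\to Du,\qquad\langle y,\nu\rangle\to-\langle x,Du\rangle=-b_E .
\]

Write $t=|x|$. The Hessian $D^2u$ has the eigenvalue $-b_Et^{-2}$ in the radial direction and $b_Et^{-2}$ in the other three. After multiplication by $R^4$, the three terms in the integrand of $I_R$ therefore converge to
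\[
\frac{2b_E^2\psi'}{t^3},\qquad b_E^2\Big(\frac{\psi''}{t^2}-\frac{3\psi'}{t^3}\Big),\qquad0 .
\]
Consequently
\[
I_R\to|S^3|\sum_Eb_E^2\int_1^2(t\psi''-\psi')\,dt=2|S^3|\sum_Eb_E^2\geq0 .
\]
The other integrand in \eqref{hor} is nonnegative, so $|A|^2|\nabla z|^2\equiv0$. On the open set $\{A\neq0\}$ the function $z$ is then locally constant, so the hypersurface is flat there. This set must be empty, and Theorem \ref{T3} is proved.\qed

\begin{proof}[Proof of Corollary \ref{C1}]
Suppose that there is a sequence of immersions satisfying the assumptions with $r|A|(p)\to\infty$. Select points $q$ and rescale as in Lemma \ref{Leps}. Then $|A|(q)=1$, and $|A|\leq2$ on geodesic balls about $q$ whose radii tend to infinity.

By Lemma \ref{Lint}, after translations a subsequence converges in the pointed smooth sense to a complete critical point of $\W_1$. The limit satisfies $|A|(q)=1$ and $\int|A^0|^n\,d\mu\leq\Lambda$. If the original immersions are embedded hypersurfaces, the limit has no transverse self-intersection, because such an intersection persists under $C^1$ perturbation. This contradicts Theorem \ref{T3}.
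\end{proof}

\end{document}
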